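\documentclass[12pt]{article}
\usepackage[a4paper,hmargin=27mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\vec}{\boldsymbol}
\newcommand{\Eth}{\mathbb{E}^{3}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large The invariant classification of orthogonal coordinate webs\\[.5ex]
in Euclidean space by linear algebra}\\[2ex]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
{\small\textbf{Abstract.} The Horwood-McLenaghan-Smirnov classification of the
eleven orthogonal coordinate webs of Euclidean space, together with their
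theorem on the fifteen fundamental invariants, is proved by elementary
calculations with $3\times3$ matrices. Neither computer algebra nor Eisenhart's
list of separable coordinates is needed.}
\end{quote}

\section{Introduction}

Klein's \textit{Erlangen Program} asks that geometric figures be told apart by
the invariants of a group. For the coordinate webs in which the Hamilton-Jacobi
equation of Euclidean space $\Eth$ separates, the group is $I(\Eth)$, the group
of orientation-preserving isometries. Each web is carried by a Killing tensor
of valence two with distinct eigenvalues and normal eigenvectors, and the
question becomes the following.

\begin{quote}
\textit{Given such a tensor in arbitrary Cartesian coordinates, decide from
invariants of its coefficients which web it defines.}
\end{quote}

Eisenhart~\cite{E34} found the eleven possible webs by integrating the
differential equations for a flat metric in separable coordinates. After
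McLenaghan, Smirnov and The~\cite{MST02} had treated the plane, the question
was answered in $\Eth$ by Horwood, McLenaghan and Smirnov~\cite{HMS}. Their
proof has three stages. Canonical tensors are computed one web at a time from
Eisenhart's list, because the Tonolo-Schouten-Nijenhuis (TSN) conditions for
normality resisted direct solution. Fifteen fundamental invariants are then
found by computer. Finally, a Gr\"obner basis calculation separates the conical
web from the ellipsoidal one.

Several parts of this picture have since been clarified.
Horwood~\cite{H08} developed a general method for generating invariants.
Rajaratnam and McLenaghan showed that all separable webs in constant curvature
can be built from concircular tensors (see the review~\cite{RMV}), and
Bolsinov, Konyaev and Matveev~\cite{BKM} described the separable coordinates in
every dimension and signature. The work closest to ours is that of
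Sch\"obel~\cite{S14}, who solved the TSN conditions on the three-sphere without
a computer. There the tensor is diagonalized by an isometry, using the Hodge
decomposition of its algebraic curvature tensor, and one cubic equation
remains. We follow the same plan in $\Eth$, where translations make it much
shorter.

Our proof rests on two observations. First, normality amounts to the vanishing
of two traces \textit{for every choice of origin}. Differentiating one of them
twice with respect to the origin gives matrix equations that leave only two
canonical forms, from which all eleven webs can be read off. Secondly,
completing a square removes the translations from the invariant problem and
leaves three symmetric matrices under rotation. Both results of~\cite{HMS}
follow, for the very polynomials used there (theorems~\ref{thm:inv}
and~\ref{thm:class}), and two of the classifying invariants prove to be
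redundant.

Some of the tools are borrowed. The tensors $L$ and $L'$ below are Benenti's
inertia tensors~\cite{B92}, and their relation to confocal quadrics is
classical. Normalizing the off-diagonal block of a symmetric $6\times6$ matrix
by a choice of origin is familiar from the theory of stiffness matrices, where
Euclidean invariants go back to von Mises; see Lon\v{c}ari\'c~\cite{L87} and
Selig and Ding~\cite{SD}. What we use of these is proved below.

Section~\ref{sec:KT} converts normality into matrix equations, and
section~\ref{sec:webs} solves them and identifies the webs. The fundamental
invariants are treated in section~\ref{sec:inv}, which is independent of
section~\ref{sec:webs}. The classification is completed in
section~\ref{sec:class}, and section~\ref{sec:conc} concludes.

\section{Killing tensors of valence two in Euclidean space}\label{sec:KT}

For a $3\times3$ matrix $X$, let $\sigma_k(X)$ be the elementary symmetric
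functions of its eigenvalues and $X^{\#}$ its adjugate. We recall that
\begin{equation}\label{eq:adj}
X^{\#}=X^2-\sigma_1(X)X+\sigma_2(X)I,\qquad
\sigma_2(XY)=\tr(X^{\#}Y^{\#}).
\end{equation}
Write $\vec x=(x_1,x_2,x_3)=(x,y,z)$, and let $T_{\vec x}$ be the skew matrix
of $\vec v\mapsto\vec x\times\vec v$. Every Killing tensor of a flat space is a
sum of symmetric products of Killing vectors~\cite{T86}. In $\Eth$ this says
that
\begin{equation}\label{eq:K}
K(\vec x)=A+T_{\vec x}B^t+BT_{\vec x}^t+T_{\vec x}CT_{\vec x}^t
\end{equation}
with constant matrices $A=A^t$, $B$ and $C=C^t$. The only ambiguity is the
addition of a multiple of $I$ to $B$, which we remove by requiring $\tr B=0$
(except in section~\ref{sec:inv}). We abbreviate $\sigma_k=\sigma_k(C)$.

A rotation of the axes conjugates $A$, $B$ and $C$. Moving the origin to
$\vec\delta$ has the effect
\begin{equation}\label{eq:shift}
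(A,B,C)\longmapsto\big(K(\vec\delta),\,B(\vec\delta),\,C\big),\qquad
B(\vec\delta)=B+T_{\vec\delta}C.
\end{equation}

\begin{definition}
A \textbf{characteristic Killing tensor (CKT)} is a Killing tensor which, on
some non-empty open set, has distinct eigenvalues and normal
(surface-orthogonal) eigenvector fields. The three families of surfaces
orthogonal to its eigenvectors form its \textbf{web}.
\end{definition}

\begin{proposition}\label{prop:normal}
A CKT satisfies
\begin{equation}\label{eq:traces}
\tr\big(K(\vec x)B(\vec x)\big)=0,\qquad
\tr\big(K(\vec x)^2B(\vec x)\big)=0
\end{equation}
identically in $\vec x$. Consequently, for every choice of origin,
\begin{equation}\label{eq:matrix}
\tr(AB)=0,\qquad B^2+AC\ \text{ is symmetric},\qquad CB+B^tC=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\xi_1,\xi_2,\xi_3$ be a positive orthonormal frame of eigenvector fields,
with eigenvalues $\lambda_i$. For cyclic $(i,j,k)$ put
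$\gamma_k=\langle\nabla_{\xi_k}\xi_j,\xi_i\rangle$. Normality gives
$0=\langle[\xi_i,\xi_j],\xi_k\rangle=-\gamma_i-\gamma_j$, so all the $\gamma_k$
vanish. Place the origin at a point of the open set and the axes along the
$\xi_i$ there. Differentiating \eqref{eq:K} and $K\xi_j=\lambda_j\xi_j$ at
that point gives
\[
B_{ii}-B_{jj}=\partial_kK_{ij}=(\lambda_j-\lambda_i)\gamma_k=0 .
\]
Since $\tr B=0$, the diagonal of $B$ is zero, while $A$ is diagonal. Hence
$\tr(AB)=\tr(A^2B)=0$. By \eqref{eq:shift}, the polynomial identities
\eqref{eq:traces} hold on an open set, and so everywhere.

Now move the origin with velocity $\vec\delta$ and put $T=T_{\vec\delta}$. Then
$\dot A=TB^t-BT$, $\dot B=TC$ and $\dot C=0$, so that
\[
\frac{d}{ds}\tr(AB)=-\tr\big(T(B^2+AC)\big),\qquad
\frac{d}{ds}(B^2+AC)=T\Omega,\qquad \Omega=CB+B^tC.
\]
The first derivative vanishes for every skew $T$, so $B^2+AC$ is symmetric at
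every origin. Thus $T\Omega$ is symmetric too, and
$0=\tr(T^2\Omega)=\vec\delta^t\Omega\vec\delta-|\vec\delta|^2\tr\Omega$ for all
$\vec\delta$. Therefore $\Omega=(\tr\Omega)I$, which forces $\Omega=0$.
\end{proof}

\section{Canonical forms and orthogonal coordinate webs}\label{sec:webs}

Let $K$ be a CKT. We solve \eqref{eq:matrix} according to the rank of $C$,
calling on the second identity of \eqref{eq:traces} when necessary.

\subsection{The central form}

Suppose that $\rank C\geq2$, and rotate so that $C=\diag(c_1,c_2,c_3)$. By
\eqref{eq:matrix}, $c_iB_{ij}+c_jB_{ji}=0$. Two diagonal entries of $B$
therefore vanish, and so does the third because $\tr B=0$. For $i\neq j$ the
pair $(B_{ij},B_{ji})$ is a multiple of $(c_j,-c_i)\neq(0,0)$. This says that
$B=TC$ with $T$ skew, so a translation makes $B=0$. Then $AC$ is symmetric, so
$A$ and $C$ commute, and after a rotation
\begin{equation}\label{eq:central}
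A=\diag(a_1,a_2,a_3),\qquad B=0,\qquad C=\diag(c_1,c_2,c_3).
\end{equation}

Put $C^{\#}=\diag(d_1,d_2,d_3)$, so that $d_k=c_ic_j$. For cyclic $(i,j,k)$ we
have $K_{ij}=-c_kx_ix_j$ and $(T_{\vec x})_{ji}=x_k$. The cubic part of
$\tr(K^2T_{\vec x}C)$ is thus
\[
-xyz\sum_{\rm cyc}(a_i+a_j)c_k(c_i-c_j)=xyz\sum_{\rm cyc}a_k(d_j-d_i).
\]
Its vanishing means that $I$, $A$ and $C^{\#}$ are linearly dependent. As
$\rank C\geq2$, the matrix $C^{\#}$ is scalar only if $C$ is. Hence
\begin{equation}\label{eq:dep}
\text{either } C \text{ is scalar,}\quad\text{or}\quad A=\mu I+\nu C^{\#}
\ \text{ for some constants }\mu,\nu.
\end{equation}

\subsection{The axial form}

Suppose that $\rank C\leq1$. We first arrange that $C=\diag(0,0,c)$ and that
the third row and column of $B$ vanish. If $c\neq0$, the row vanishes because
$CB$ is skew, and a translation removes the column.

If $C=0$, we need a common null vector of $B$ and $B^t$. There is one if
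$\rank B\leq1$. In general $B^2$ is symmetric by \eqref{eq:matrix}, and hence
so is $B^{\#}$. If $\rank B=2$, any non-zero column of $B^{\#}$ will do. If
$\rank B=3$, then $B$ is itself symmetric, say $B=\diag(b_1,b_2,b_3)$, and the
coefficient of $x_k^2$ in $\tr(K^2B)$ is
$(b_i-b_j)^2(b_i+b_j)=-b_k(b_i-b_j)^2$. The $b_i$ are then equal and non-zero,
contradicting $\tr B=0$.

A quarter turn about the $z$-axis reverses the sign of $B_{11}=-B_{22}$, so
some rotation about that axis makes it zero. The only remaining entries of $B$
are $B_{12}=p$ and $B_{21}=-q$. Now $\tr(AB)=(p-q)A_{12}=0$. If $p=q$, then $B$
commutes with rotations about the $z$-axis, so in either case we may take
$A_{12}=0$.

It remains to remove $A_{13}$ and $A_{23}$. If $c\neq0$, they vanish because
$B^2$, and hence $AC$, is symmetric. If $c=p=q=0$, then $K$ is constant and we
diagonalize it. Otherwise $c=0$ and
\[
K_{13}=A_{13}+px,\qquad K_{23}=A_{23}+qy,\qquad
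0=\tr(K^2B)=(p-q)K_{13}K_{23}.
\]
Thus $A_{13}=0$ if $p=0$, and $A_{23}=0$ if $q=0$. In the other cases a
translation in $x$ or $y$ removes the entry. We arrive at
\begin{equation}\label{eq:axial}
K=\begin{pmatrix}
a_1-2pz+cy^2&-cxy&px\\
-cxy&a_2-2qz+cx^2&qy\\
px&qy&a_3
\end{pmatrix}.
\end{equation}
Here $\tr(K^2B(\vec x))=(p-q)(K^2)_{12}+cy(K^2)_{13}-cx(K^2)_{23}$, and the
coefficient of $xy$ gives
\begin{equation}\label{eq:cubic}
pq(p-q)=c\,[\,p(a_2-a_3)-q(a_1-a_3)\,].
\end{equation}

\subsection{The eleven webs}\label{sec:eleven}

Let $E=\diag(e_1,e_2,e_3)$ be non-scalar. Consider the matrices
\[
L=E+\vec x\vec x^t,\qquad
L'=\begin{pmatrix}e_1&0&x\\0&e_2&y\\x&y&2z\end{pmatrix}
\]
and the corresponding families of confocal quadrics
\[
\sum_i\frac{x_i^2}{\lambda-e_i}=1,\qquad
\frac{x^2}{\lambda-e_1}+\frac{y^2}{\lambda-e_2}+2z=\lambda .
\]
The normals are $(\lambda I-E)^{-1}\vec x$ and
$\big(x/(\lambda-e_1),\,y/(\lambda-e_2),\,1\big)$. Substitution shows that they
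are eigenvectors of $L$ and $L'$, respectively, with eigenvalue $\lambda$.

When the $e_i$ are distinct, three quadrics pass through a generic point, and
the webs are the \textit{ellipsoidal} and the \textit{paraboloidal}. When
$e_1=e_2$, two quadrics pass through it, and the third eigenvector is the
normal $\vec r=(y,-x,0)$ to the meridian plane, with eigenvalue $e_1$. The webs
are then the \textit{prolate spheroidal} ($e_1>e_3$) or \textit{oblate
spheroidal} ($e_1<e_3$), and the \textit{parabolic}. In all cases the
eigenvalues are generically distinct, so a CKT commuting with $L$ or $L'$ has
the corresponding web. Deleting one variable gives in the same way confocal
conics, concentric circles and confocal parabolas. The cylinders over these
belong to the \textit{elliptic-hyperbolic}, \textit{circular cylindrical} and
\textit{parabolic cylindrical} webs.

For the central form, \eqref{eq:dep} leaves three cases.
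\begin{enumerate}
\item $C=cI$. Then $K=c(|\vec x|^2I-L)$ with $E=-A/c$. This $E$ is not scalar,
since $K$ has distinct eigenvalues.
\item $C$ is not scalar and $\nu\neq0$. The identity
$(E+\vec x\vec x^t)^{\#}=E^{\#}+T_{\vec x}ET_{\vec x}^t$ gives
$K=\mu I+\nu^{-1}L^{\#}$ with $E=\nu C$.
\item $C$ is not scalar and $\nu=0$, so $K=\mu I+T_{\vec x}CT_{\vec x}^t$. The
cone $\sum x_i^2/(\lambda-c_i)=0$ has normal
$\vec n=(\lambda I-C)^{-1}\vec x\perp\vec x$. From
$C\vec n=\lambda\vec n-\vec x$ we get
$T_{\vec x}CT_{\vec x}^t(\vec x\times\vec n)
=\lambda|\vec x|^2\,\vec x\times\vec n$. So $\vec x$ and $\vec x\times\vec n$
are eigenvectors of $K$, and hence so is $\vec n$. The web is \textit{conical}
if the $c_i$ are distinct, and \textit{spherical} otherwise.
\end{enumerate}
In cases 1 and 2 the web is ellipsoidal or spheroidal according to $E$, and
\begin{equation}\label{eq:focal}
a_j-a_i=c_k(e_i-e_j)\qquad(i,j,k\text{ distinct}).
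\end{equation}

For the axial form, \eqref{eq:cubic} leaves four cases.
\begin{enumerate}\setcounter{enumi}{3}
\item $p=q=0$. If $c=0$, the web is \textit{Cartesian}. Otherwise the
$(x,y)$-block of $K$ is the planar version of case 1. The web is circular
cylindrical if $a_1=a_2$, and elliptic-hyperbolic if not.
\item $p=q\neq0$. Then $K=pL'+(a_3-2pz)I+c\,\vec r\vec r^t$ with
$e_i=(a_i-a_3)/p$. By \eqref{eq:cubic}, $c=0$ or $e_1=e_2$, so $K$ commutes
with $L'$. The web is parabolic if $a_1=a_2$, and paraboloidal if not.
\item $p\neq q$, $c=0$. Then $pq=0$, and after a quarter turn $q=0$. The
$(x,z)$-block of $K$ is the planar version of case 5 with $c=0$. The web is
parabolic cylindrical.
\item $p\neq q$, $c\neq0$. A translation along the $z$-axis makes $a_1=a_2$,
and \eqref{eq:cubic} becomes $a_3=a_1-pq/c$. Then $K=a_1I-c(L')^{\#}$ with
$e_1=q/c\neq e_2=p/c$. The web is paraboloidal.
\end{enumerate}

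Every web named does occur. Take the Killing tensor $(\tr L)I-L$ or
$(\tr L')I-L'$, with a constant third eigenvalue in the cylindrical cases; take
$T_{\vec x}CT_{\vec x}^t$ with $C$ positive definite in case~3; and take a
constant tensor for the Cartesian web. This establishes the following.

\begin{proposition}\label{prop:webs}
An isometry brings any CKT to the central form
\eqref{eq:central}--\eqref{eq:dep} if $\rank C\geq2$, and to the axial form
\eqref{eq:axial}--\eqref{eq:cubic} if $\rank C\leq1$. There are exactly eleven
types of web, distributed as in cases 1--7.
\end{proposition}

\section{Fundamental invariants}\label{sec:inv}

Following~\cite{HMS}, we now leave $\tr B$ free, so that $I(\Eth)$ acts on a
space of twenty-one parameters.

\subsection{Elimination of the translations}

For $\det C\neq0$, define the symmetric matrices
\[
Q=BC^{-1}+C^{-1}B^t,\qquad R=BC^{-1}B^t-A .
\]
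The translation \eqref{eq:shift} adds $T_{\vec\delta}$ to $BC^{-1}$ and leaves
$C$, $Q$ and $R$ unchanged. There is exactly one origin at which $BC^{-1}$ is
symmetric, and there $B=\frac12QC$ and $A=\frac14QCQ-R$. Thus \textit{the
orbits with $\det C\neq0$ are the triples of symmetric matrices $(C,Q,R)$, with
$C$ invertible, up to simultaneous rotation.}

Fifteen independent invariants are now apparent:
\begin{equation}\label{eq:short}
\tr C^{k+1},\quad \tr(C^kQ),\quad \tr(C^kR),\quad \tr(C^kR^2),\quad
\tr(C^kQR)\qquad(k=0,1,2).
\end{equation}
Indeed, let $C$ be diagonal with distinct non-zero entries, and let $R_{ij}\neq0$
for $i\neq j$. By Vandermonde's determinant the five groups determine locally,
in turn, the $c_i$, $Q_{ii}$, $R_{ii}$, $R_{ij}^2$ and $Q_{ij}R_{ij}$. The rest
of this section shows that the polynomials chosen in~\cite{HMS} serve equally
well.

\subsection{The fifteen polynomials}

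Let $m(X,Y,Z)=\epsilon_{ikr}\epsilon_{jls}X_{ij}Y_{kl}Z_{rs}$. This is the
coefficient of $uvw$ in $\det(uX+vY+wZ)$, so that
\begin{align}
m(X,Y,Z)&=\tr X\tr Y\tr Z+\tr(XYZ+XZY)\notag\\
&\qquad-\tr X\tr(YZ)-\tr Y\tr(ZX)-\tr Z\tr(XY),\label{eq:m1}\\
m(X,Y,C)&=\sigma_3\big[\tr(XC^{-1})\tr(YC^{-1})-\tr(XC^{-1}YC^{-1})\big].
\label{eq:m2}
\end{align}
In matrix notation the polynomials of \cite[section~5.4]{HMS} are
{\allowdisplaybreaks
\begin{align*}
\Delta_1&=\tr B,\quad \Delta_2=\tr C,\quad \Delta_3=\tr(BC),\quad
\Delta_4=\tr C^2,\quad \Delta_5=\tr(B^2+AC),\\
\Delta_6&=\tr(BC^2),\quad \Delta_7=\tr C^3,\quad
\Delta_8=\tr(CBB^t+2CB^2+AC^2),\\
\Delta_9&=6\det B-2\Delta_1[\sigma_2(B)+\tr(AC)]+6\tr(BAC),\\
\Delta_{10}&=\tr(BCB^t-2B^2C)-\Delta_2\tr(BB^t+AC)+\sigma_2\tr A,\\
\Delta_{11}&=m(B,B^t,C^2)+\Delta_4\tr(BB^t)-\tr(BC^2B^t+2B^2C^2)\\*
&\qquad+2\Delta_2\tr(B^2C)+\sigma_2\tr(AC),\\
\Delta_{12}&=(6\Delta_2\sigma_2-12\sigma_3)\tr A+6\Delta_4\tr(BB^t-AC)
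-6\Delta_2\tr(BCB^t-2B^2C)\\*
&\qquad-24\tr(B^2C^2)+12\,m(B,B^t,C^2),\\
\Delta_{13}&=\tr(ABC^{\#})-\Delta_1\Delta_2\tr(AC)
+(\Delta_2\Delta_3-\Delta_6)\tr A-\Delta_3\tr(BB^t)\\*
&\qquad-2\Delta_1\tr(B^2C)-\Delta_2\tr(B^2B^t)+\tr(B^2CB^t+B^tBCB),\\
\Delta_{14}&=4\sigma_2(A)\sigma_2+4\tr[(A^2-\sigma_1(A)A)(\Delta_2C-C^2)]\\*
&\qquad+\tr(AC)[\tr(AC)+4\sigma_2(B)]+4\tr(CBAB^t)+8\tr[AC(B^2-\Delta_1B)],\\
\Delta_{15}&=6\sigma_3\tr(AC)-6\sigma_2\tr(AC^2)
+6\tr[CB(C^2-\Delta_2C)B^t]\\*
&\qquad+12\tr[B^2C(C^2-\Delta_2C)].
\end{align*}}%
We express them through $C$, $Q$ and $R$. Clearly
$2(\Delta_1,\Delta_3,\Delta_6)=(\tr(CQ),\tr(C^2Q),\tr(C^3Q))$.

Four more come from the powers of one matrix. With
$U=\left(\begin{smallmatrix}I&-BC^{-1}\\0&I\end{smallmatrix}\right)$,
\[
M=\begin{pmatrix}B&A\\C&B^t\end{pmatrix},\qquad
UMU^{-1}=\begin{pmatrix}0&-R\\C&CQ\end{pmatrix}.
\]
This conjugation preserves the trace and the lower left block of every power.
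Multiplying out, $\tr M^2=2\Delta_5$, the lower left block of $M^3$ has trace
$\Delta_8$, and
\begin{align*}
\tr M^3&=2\tr B^3+6\tr(BAC),\\
\tr M^4&=2\tr B^4+8\tr(B^2AC)+4\tr(CBAB^t)+2\tr[(AC)^2].
\end{align*}
By \eqref{eq:adj}, the first line of $\Delta_{14}$ equals
$-4\tr(A^{\#}C^{\#})=2\tr[(AC)^2]-2[\tr(AC)]^2$. Expressing $\det B$ and
$\tr B^4$ through $\tr B$, $\tr B^2$ and $\tr B^3$ by Newton's identities, we
obtain
\begin{align}
2\Delta_5&=\tr[(CQ)^2]-2\tr(CR),\label{eq:5}\\
\Delta_8&=\tr[C(CQ)^2]-\tr(C^2R),\label{eq:8}\\
\Delta_9+2\Delta_1\Delta_5&=\tr M^3=\tr[(CQ)^3]-3\tr(CQCR),\label{eq:9}\\
\Delta_{14}&=\tr M^4-\tfrac43\Delta_1\tr M^3-\Delta_5^2+2\Delta_1^2\Delta_5
-\tfrac13\Delta_1^4,\label{eq:14}
\end{align}
where $\tr M^4=\tr[(CQ)^4]-4\tr[(CQ)^2CR]+2\tr[(CR)^2]$.

Next, collect terms by \eqref{eq:adj} and \eqref{eq:m1}, and then apply
$C^{\#}=\sigma_3C^{-1}$ and \eqref{eq:m2}:
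\begin{align}
\Delta_8+\Delta_{10}+\Delta_1^2\Delta_2-2\Delta_1\Delta_3
&=\tr(AC^{\#})+m(B,B^t,C)\notag\\
&=\sigma_3\big[\tfrac14(\tr Q)^2-\tr(C^{-1}R)\big],\label{eq:10}\\
\Delta_{12}-6\Delta_2\Delta_{10}-12\Delta_{11}
&=12\tr(BC^{\#}B^t-\sigma_3A)=12\sigma_3\tr R,\label{eq:12}\\
\Delta_{15}+6\sigma_2\Delta_8-12\sigma_3\Delta_5
&=6\tr[C(BC^{\#}B^t-\sigma_3A)]=6\sigma_3\tr(CR),\label{eq:15}\\
\Delta_{13}-\Delta_1\Delta_{10}
&=\tr(ABC^{\#})-\tr A\tr(BC^{\#})+m(B,B^tB,C)\notag\\
&=\tfrac12\sigma_3[\tr Q\tr R-\tr(QR)].\label{eq:13}
\end{align}

Finally, \eqref{eq:m1} and the identity $\sigma_2(BC)=\tr(B^{\#}C^{\#})$ give,
respectively,
\begin{align*}
\Delta_{11}&=\tr(B^tC^2B)-2\tr(B^2C^{\#})+\sigma_2\tr(2B^2+AC)
+\Delta_1^2\Delta_4-2\Delta_1\Delta_6,\\
-2\tr(B^2C^{\#})&=\tr[(BC)^2]-\Delta_3^2-2\Delta_1\tr(BC^{\#})
+\sigma_2(\Delta_1^2-\tr B^2).
\end{align*}
Since $CB+B^tC=CQC$, we have
$\tr(B^tC^2B)+\tr[(BC)^2]=\frac12\tr[(C^2Q)^2]$. Therefore
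\begin{equation}\label{eq:11}
\Delta_{11}=\tfrac12\tr[(C^2Q)^2]+\sigma_2\Delta_5
+\Delta_1^2(\Delta_4-\sigma_2)+2\Delta_1\Delta_2\Delta_3
-4\Delta_1\Delta_6-\Delta_3^2 .
\end{equation}
These formulae show that every $\Delta_i$ is invariant where $\det C\neq0$, and
hence everywhere by continuity.

\subsection{Functional independence}

Take $C=\diag(c_1,c_2,c_3)$ with $0<c_1<c_2<c_3$, and let $Q$ and $R$ be
symmetric with $Q_{ij}\neq0$ for $i\neq j$. We recover these fifteen parameters
locally from the $\Delta_i$, three at a time. Each of the first four steps
inverts a Vandermonde matrix.
\begin{enumerate}
\item $\Delta_2,\Delta_4,\Delta_7$ determine the $c_i$.
\item $\Delta_1,\Delta_3,\Delta_6$ determine the $Q_{ii}$.
\item \eqref{eq:10}, \eqref{eq:12} and \eqref{eq:15} give $\tr(C^kR)$ for
$k=-1,0,1$, and hence the $R_{ii}$.
\item \eqref{eq:5}, \eqref{eq:8} and \eqref{eq:11} give the sums
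$\sum_{i<j}c_ic_jQ_{ij}^2w_{ij}$ for the weights $w_{ij}=1$,
$c_i+c_j=\sigma_1-c_k$ and $c_ic_j=\sigma_3/c_k$, and hence the $Q_{ij}^2$.
\item \eqref{eq:13}, \eqref{eq:9} and \eqref{eq:14} give three functions of the
remaining unknowns $R_{ij}$:
\[
\sum_{i<j}Q_{ij}R_{ij},\qquad \sum_{i<j}c_ic_jQ_{ij}R_{ij},\qquad
\sum_{i<j}c_ic_jR_{ij}^2+\text{(linear terms)}.
\]
The first two are independent linear forms. The third is strictly convex, so it
is not constant on the lines where they are constant. Their Jacobian is thus
non-zero somewhere.
\end{enumerate}
The differentials of the polynomials $\Delta_i$ are therefore independent at
some point, and so on a dense open set.

The action is free wherever $C$ has distinct non-zero eigenvalues and, in its
eigenframe, $Q_{ij}\neq0$ for $i\neq j$. Indeed, a stabilizing isometry fixes
the distinguished origin and is a diagonal rotation commuting with $Q$, hence
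the identity. Where both properties hold, complete the $\Delta_i$ to an
analytic chart by six more coordinates. The six-dimensional orbits are open in
the level sets of the $\Delta_i$, so an invariant does not depend on these six.
The $Q_{ii}$ were arbitrary, so the argument applies equally on the hyperplane
$\Delta_1=0$. We have obtained theorem~5.1 of~\cite{HMS}.

\begin{theorem}\label{thm:inv}
The polynomials $\Delta_1,\dots,\Delta_{15}$ are fundamental
$I(\Eth)$-invariants. That is, on a dense open set the action is free, with
six-dimensional orbits, the $\Delta_i$ have independent differentials, and
every analytic (in particular, every polynomial) invariant is locally a unique
analytic function of them. The same holds for $\Delta_2,\dots,\Delta_{15}$ on
the twenty-dimensional space $\tr B=0$.
\end{theorem}

\noindent\textit{Remark.} The theorem in~\cite{HMS} has to be read in this
generic sense, since it does not hold at every point where the action is free.
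The polynomial $\Delta_{11}-\sigma_2\Delta_5$ is quadratic in $B$, so the
$d\Delta_i$ are dependent at $B=0$. For generic $A$ and $C$ the action is
nevertheless free there, and the invariants \eqref{eq:short}, cleared of
denominators, have independent differentials.

\section{Invariant classification of the webs}\label{sec:class}

The scheme of~\cite{HMS} first sorts CKTs by the Killing vectors that preserve
them. A constant CKT is Cartesian, so let $K$ be a non-constant CKT in one of
the forms of proposition~\ref{prop:webs}.

\subsection{The Killing vectors of a CKT}

A non-zero Killing vector is $\vec V=\vec\delta+W\vec x$ with
$W=T_{\vec\omega}$. It is \textit{translational} if $\vec\omega=0$, and
\textit{rotational} if $\vec\omega\neq0=\vec\omega\cdot\vec\delta$. By
\eqref{eq:shift}, the condition $\mathcal L_{\vec V}K=0$ reads
\begin{equation}\label{eq:sym}
[W,C]=0,\qquad [W,B]=T_{\vec\delta}C,\qquad
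[W,A]=T_{\vec\delta}B^t+BT_{\vec\delta}^t .
\end{equation}

For the central form, $T_{\vec\delta}C=0$ forces $\vec\delta=0$, and $W$ must
commute with $A$ and $C$. By cases 1--3, a solution $W\neq0$ exists exactly for
the spheroidal and spherical webs. It is the rotation about their axis.

For the axial form, $W$ preserves the $z$-axis. Indeed, that axis is the image
of $C$ if $c\neq0$, and is $\ker B\cap\ker B^t$ if $c=0$. So
$\vec\omega=(0,0,w)$, and \eqref{eq:sym} becomes
\[
w(p-q)=w(a_1-a_2)=0,\qquad
c\delta_1=c\delta_2=p\delta_1=q\delta_2=p\delta_3=q\delta_3=0 .
\]
By cases 4--7, $w\neq0$ is possible exactly for the circular cylindrical and
parabolic webs. Likewise $\vec\delta\neq0$ is possible exactly for the three
cylindrical webs, and $\vec\delta$ is then along the generators.

Thus three webs are translational and five are rotational, the circular
cylindrical web being both. The conical, paraboloidal and ellipsoidal webs are
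\textit{asymmetric}: their CKTs admit no Killing vector.

\subsection{The translational webs}

Take any Cartesian frame with its $z$-axis along the translation, and put
$\zeta=x+iy$. By \eqref{eq:K},
\[
K_{11}-K_{22}+2iK_{12}
=-C_{33}\zeta^2+2(B_{23}-iB_{13})\zeta+A_{11}-A_{22}+2iA_{12}.
\]
A change to another such frame replaces this polynomial $\varphi(\zeta)$ by
$e^{-2i\theta}\varphi(e^{i\theta}\zeta+\zeta_0)$, possibly with conjugated
coefficients. Its leading coefficient and the modulus of its discriminant
therefore provide the invariants
\[
\tau_1=C_{33},\qquad
\tau_2=[B_{13}^2-B_{23}^2+C_{33}(A_{22}-A_{11})]^2
+4(B_{13}B_{23}-C_{33}A_{12})^2 .
\]
The pair $(\tau_1,\tau_2)$ equals $(c,\,c^2(a_1-a_2)^2)$ in case~4. In case~6
it equals $(0,p^4)$, after relabelling the axes.

\subsection{The rotational webs}

Take any Cartesian frame whose $z$-axis is the axis of rotation. On that axis
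\[
K_{11}-K_{33}=C_{22}z^2-2B_{12}z+A_{11}-A_{33}.
\]
A change to another such frame only replaces $z$ by $\pm z+z_0$, which gives
the invariants
\[
\rho_1=C_{22},\qquad \rho_2=B_{12}^2+C_{22}(A_{33}-A_{11}).
\]
For the axial form $(\rho_1,\rho_2)=(0,p^2)$. For the central form
$\rho_1=c_1=c_2\neq0$. Here $\rho_2=0$ for the spherical web, and
$\rho_2=c_2^2(e_1-e_3)$ for the spheroidal webs by \eqref{eq:focal}.

\subsection{The asymmetric webs}

The auxiliary invariants of~\cite{HMS} are
\begin{gather*}
\Xi_1=\Delta_2^2-\Delta_4,\qquad \Xi_2=\Delta_2^3-\Delta_7,\qquad
\Xi_3=3\Delta_4-\Delta_2^2,\\
\Xi_4=\Delta_2\Delta_5-3\Delta_8-2\Delta_{10},\qquad
\Xi_5=\Delta_2\Delta_{10}+\Delta_4\Delta_5-\Delta_{11},\\
\begin{split}
\Xi_6&=\Delta_2[2\Delta_2(10\Delta_2\Delta_5+24\Delta_8-3\Delta_{10})
-72\Delta_{11}+\Delta_{12}]\\
&\qquad-48\Delta_4\Delta_8-20\Delta_5\Delta_7+16\Delta_{15}.
\end{split}
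\end{gather*}
Since $\Xi_1=2\sigma_2$ and $\Xi_2=3(\sigma_1\sigma_2-\sigma_3)$, both vanish
if and only if $\rank C\leq1$. Among the asymmetric webs this singles out the
paraboloidal one. Otherwise $K$ has the central form, and
$\Xi_3=\sum_{i<j}(c_i-c_j)^2$ vanishes exactly in case~1, where the web is
ellipsoidal. In cases 2 and 3,
\[
\Xi_4=\tr A\tr C^{\#}-3\tr(AC^{\#})=-\nu\sum_{i<j}(d_i-d_j)^2 ,
\]
and the sum is positive. So $\Xi_4=0$ exactly when $\nu=0$, that is, when the
web is conical.

This finishes the classification. The test in~\cite{HMS} uses the triple
$(\Xi_4,\Xi_5,\Xi_6)$ in place of $\Xi_4$. To recover it we need only see that
$\Xi_5$ and $\Xi_6$ vanish when $A=\mu I$ and $B=0$. In that case
\begin{gather*}
\Delta_5=\mu\sigma_1,\qquad \Delta_8=\mu\Delta_4,\qquad
\Delta_{10}=\mu(3\sigma_2-\sigma_1^2),\qquad \Delta_{11}=\mu\sigma_1\sigma_2,\\
\Delta_{12}=6\sigma_1\Delta_{10}+12\Delta_{11}-36\mu\sigma_3,\qquad
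\Delta_{15}=6\mu(\sigma_1\sigma_3-\sigma_2\Delta_4),
\end{gather*}
and Newton's identities give
\begin{align*}
\Xi_5&=\mu\sigma_1(\Delta_4+2\sigma_2-\sigma_1^2)=0,\\
\Xi_6&=48\mu\Delta_4(\sigma_1^2-2\sigma_2-\Delta_4)
+20\mu\sigma_1(\sigma_1^3-3\sigma_1\sigma_2+3\sigma_3-\Delta_7)=0 .
\end{align*}
Altogether we have the classification of \cite[section~6]{HMS}.

\begin{theorem}\label{thm:class}
Every CKT in $\Eth$ defines one of eleven webs. A constant CKT defines the
Cartesian web. Any other CKT is preserved by a translational Killing vector, by
a rotational one, or by none at all, and its web is given by the corresponding
part of table~\ref{tab}. The table remains valid if $\Xi_4$ is replaced by the
triple $(\Xi_4,\Xi_5,\Xi_6)$.
\end{theorem}

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.15}
\caption{The webs of non-constant CKTs in terms of invariants.}\label{tab}
\medskip
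\begin{tabular}{lll}\hline\hline
Symmetry&Web&Invariants\\\hline
translational&circular cylindrical&$\tau_1\neq0$,\quad $\tau_2=0$\\
&parabolic cylindrical&$\tau_1=0$,\quad $\tau_2\neq0$\\
&elliptic-hyperbolic&$\tau_1\neq0$,\quad $\tau_2\neq0$\\\hline
rotational&circular cylindrical&$\rho_1=0$,\quad $\rho_2=0$\\
&parabolic&$\rho_1=0$,\quad $\rho_2\neq0$\\
&spherical&$\rho_1\neq0$,\quad $\rho_2=0$\\
&prolate spheroidal&$\rho_1\neq0$,\quad $\rho_2>0$\\
&oblate spheroidal&$\rho_1\neq0$,\quad $\rho_2<0$\\\hline
none&paraboloidal&$(\Xi_1,\Xi_2)=(0,0)$\\
&conical&$(\Xi_1,\Xi_2)\neq(0,0)$,\quad $\Xi_3\neq0$ and $\Xi_4=0$\\
&ellipsoidal&$(\Xi_1,\Xi_2)\neq(0,0)$,\quad $\Xi_3=0$ or $\Xi_4\neq0$\\
\hline\hline
\end{tabular}
\end{table}

\section{Conclusions}\label{sec:conc}

The eleven webs and the invariant tests that distinguish them all come from the
two trace identities \eqref{eq:traces}. The reduction in
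section~\ref{sec:webs} is constructive, so it also supplies the isometry to
canonical form and the focal constants of the separable coordinates. Of
section~\ref{sec:inv}, the shortened test with $\Xi_4$ needs only the
invariance of $\Delta_5$, $\Delta_8$ and $\Delta_{10}$. Definiteness of the
metric was used to diagonalize symmetric matrices, so an extension to Minkowski
space would have to allow for their other Jordan types.

\begin{thebibliography}{99}\small

\bibitem{B92} S. Benenti, Inertia tensors and St\"ackel systems in the
Euclidean spaces, \textit{Rend. Sem. Mat. Univ. Politec. Torino} \textbf{50}
(1992), 315--341.

\bibitem{BKM} A. V. Bolsinov, A. Yu. Konyaev and V. S. Matveev, Orthogonal
separation of variables for spaces of constant curvature, arXiv:2212.01605.

\bibitem{E34} L. P. Eisenhart, Separable systems of St\"ackel, \textit{Ann. of
Math.} \textbf{35} (1934), 284--305.

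\bibitem{H08} J. T. Horwood, On the theory of algebraic invariants of vector
spaces of Killing tensors, \textit{J. Geom. Phys.} \textbf{58} (2008),
487--501.

\bibitem{HMS} J. T. Horwood, R. G. McLenaghan and R. G. Smirnov, Invariant
classification of orthogonally separable Hamiltonian systems in Euclidean
space, \textit{Comm. Math. Phys.} \textbf{259} (2005), 679--709;
arXiv:math-ph/0605023.

\bibitem{L87} J. Lon\v{c}ari\'c, Normal forms of stiffness and compliance
matrices, \textit{IEEE J. Robotics and Automation} \textbf{3} (1987), 567--572.

\bibitem{MST02} R. G. McLenaghan, R. G. Smirnov and D. The, Group invariant
classification of separable Hamiltonian systems in the Euclidean plane and the
$O(4)$-symmetric Yang-Mills theories of Yatsun, \textit{J. Math. Phys.}
\textbf{43} (2002), 1422--1440.

\bibitem{RMV} K. Rajaratnam, R. G. McLenaghan and C. Valero, Orthogonal
separation of the Hamilton-Jacobi equation on spaces of constant curvature,
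\textit{SIGMA} \textbf{12} (2016), 117; arXiv:1607.00712.

\bibitem{S14} K. Sch\"obel, The variety of integrable Killing tensors on the
3-sphere, \textit{SIGMA} \textbf{10} (2014), 080; arXiv:1205.6227.

\bibitem{SD} J. M. Selig and X. Ding, Structure of the spatial stiffness
matrix, \textit{Int. J. Robotics and Automation} \textbf{17} (2002), no.~1.

\bibitem{T86} G. Thompson, Killing tensors in spaces of constant curvature,
\textit{J. Math. Phys.} \textbf{27} (1986), 2693--2699.

\end{thebibliography}

\end{document}
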